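\documentclass[a4paper,11pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title[Integral tests for reinforced random walks on $\mathbb{Z}_+$]{Integral tests for linearly edge-reinforced random walks on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the linearly edge-reinforced random walk on $\Zp$ with initial weights $x^\alpha$ and reinforcement parameter $\Delta$. Takei found the leading term of its upper envelope for $\alpha<1$, and the growth exponent for $\alpha=1$. We characterize the upper envelope by an integral test for every $\alpha\in\mathbb{R}$ and every $\Delta>0$. For $\alpha<1$, and for $\alpha=1$ with $\Delta>2$, the test comes from a strong invariance principle for the running maximum, which needs no smoothness of the weights. For $\alpha=1$ and $\Delta<2$, it is the test for the Bessel process of dimension $2-\Delta$. At $\alpha=1$, $\Delta=2$ a different test appears, and the constant in the law of the iterated logarithm drops from $1$ to $1/\sqrt2$.
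\end{abstract}

\maketitle

\section{Introduction}

The linearly edge-reinforced random walk (LERRW) of Coppersmith and Diaconis (see \cite{Diaconis}) prefers the edges that it has already used. It chooses among the adjacent edges in proportion to their weights, and every crossing adds $\Delta>0$ to the weight of the edge crossed. In this paper we determine which curves the LERRW $\{X_n\}$ on the half-line $\Zp=\{0,1,2,\ldots\}$ crosses infinitely often.

Here is an example. Give the edge $\{x,x+1\}$ the initial weight $x$ for $x\ge1$. Without reinforcement the walk resembles the modulus of a planar Brownian motion. With reinforcement, Takei \cite{Takei} proved that the upper envelope of $X_n$ is $n^{1/2+o(1)}$ for $\Delta\le2$, and $n^{1/\Delta+o(1)}$ for $\Delta>2$. At this precision all $\Delta\in[0,2]$ look alike. Theorem \ref{thm:main} below gives, almost surely,
\[
\limsup_{n\to\infty}\frac{X_n}{\sqrt{2n\log\log n}}=
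\begin{cases}1&(0<\Delta<2),\\ 1/\sqrt2&(\Delta=2),\\ 0&(\Delta>2).\end{cases}
\]
It also separates the values $\Delta\in(0,2)$ from each other: for these,
\[
X_n\ge\sqrt{n\,(2\log\log n+c\log\log\log n)}
\]
holds infinitely often if and only if $c\le4-\Delta$.

We obtain a test of this precision for the initial weights $x^\alpha$, for all $\alpha\in\mathbb{R}$ and $\Delta>0$. For $\alpha<1$ it describes the fluctuations around the limit theorem of \cite{Takei}. Our results also cover all the weights $x^\alpha(\log x)^\beta$, whose recurrent cases were studied by Hu, Song, and Wang \cite{HSW}.

\section{Definitions and Results}

\subsection{Model}
Fix $\Delta>0$ and positive \emph{initial weights} $w(x)$, $x\in\Zp$. The walk starts at $X_0=0$. At time $n$, the weight $w_n(x)$ of the edge $\{x,x+1\}$ is $w(x)$ plus $\Delta$ times the number of crossings of this edge so far. With $w_n(-1)=0$, the walk steps to the right with probability
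\[
P(X_{n+1}=X_n+1\mid X_0,\ldots,X_n)=\frac{w_n(X_n)}{w_n(X_n-1)+w_n(X_n)},
\]
and otherwise to the left. We write $X_n^*=\max_{j\le n}X_j$. Our principal example is
\begin{equation}\label{eq:power}
w(0)=1,\qquad w(x)=x^\alpha\quad(x\ge1).
\end{equation}

Let $\Psi=\Gamma'/\Gamma$ and $a_x=w(x)/(2\Delta)$. Put
\[
\mu(x)=\sum_{i=0}^{x-1}\bigl\{\Psi(a_i+\tfrac12)-\Psi(a_i)\bigr\},\qquad
v(x)=\sum_{i=0}^{x-1}\bigl\{\Psi'(a_i+\tfrac12)+\Psi'(a_i)\bigr\},
\]
and extend these increasing functions to $[0,\infty)$ by linear interpolation. When $\mu$ is unbounded, let
\[
m_n=\mu^{-1}(\log n),\qquad V_n=v(m_n).
\]

\subsection{Recurrence classification and known bounds}
By Takeshima \cite{Takeshima}, the walk is a.s.\ recurrent if $\sum_x1/w(x)=\infty$, and a.s.\ transient otherwise. For \eqref{eq:power} the recurrent regime is thus $\alpha\le1$, where the following is known.

\begin{theorem}[\cite{Takei}, Theorems 2.2 and 2.4]\label{thm:takei}
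Assume \eqref{eq:power}. If $\alpha<1$, then
\[
\limsup_{n\to\infty}\frac{X_n}{(K\log n)^{1/(1-\alpha)}}=1\quad\text{a.s.},
\]
where $K$ equals $(1-\alpha)/(2\Delta)$ for $\alpha<0$, $1/\mu(1)$ for $\alpha=0$, and $(1-\alpha)/\Delta$ for $0<\alpha<1$. If $\alpha=1$, then $\limsup_n\log X_n/\log n=1/(\Delta\vee2)$ a.s.
\end{theorem}

\subsection{Main results: Integral tests}
Let $\U$ be the class of non-decreasing functions $\varphi:[0,\infty)\to[1,\infty)$. For $d\ge0$ and $\varphi\in\U$, define
\[
I_d(\varphi)=\int_1^\infty Q_d(t)\,\varphi(t)^de^{-\varphi(t)^2/2}\,\frac{dt}t,\qquad
Q_d(t)=\begin{cases}1&(d>0),\\(1+\log^+t)^{-1/2}&(d=0).\end{cases}
\]
For the weights \eqref{eq:power} with $\alpha<1$, define $\sigma_n\ge0$ by
\[
\sigma_n^2=\begin{cases}
m_n/(1-2\alpha)&(\alpha<0),\\
m_n\,v(1)/\mu(1)^2&(\alpha=0),\\
4m_n^{1+\alpha}/\{(1-\alpha)\Delta\}&(0<\alpha<1).
\end{cases}
\]
In this case $m_n\sim(K\log n)^{1/(1-\alpha)}$.

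\begin{theorem}\label{thm:main}
Assume \eqref{eq:power}, with $\alpha\in\mathbb{R}$ and $\Delta>0$. For $\varphi\in\U$, define $g_n$ and $d$ as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ll|l|l}
&\text{parameters}&g_n&d\\ \hline
\text{\rm(i)}&\alpha<1&m_n+\sigma_n\varphi(\log n)&1\\
\text{\rm(ii)}&\alpha=1,\ \Delta>2&n^{1/\Delta}\exp\{\frac2\Delta\sqrt{\log n}\,\varphi(\log n)\}&1\\
\text{\rm(iii)}&\alpha=1,\ \Delta=2&\sqrt n\,\varphi(n)&0\\
\text{\rm(iv)}&\alpha=1,\ \Delta<2&\sqrt n\,\varphi(n)&2-\Delta\\
\text{\rm(v)}&\alpha>1&\sqrt n\,\varphi(n)&1+\alpha
\end{array}
\]
Then
\[
P(X_n\ge g_n\text{ i.o.})=\begin{cases}0&\text{if }I_d(\varphi)<\infty,\\1&\text{if }I_d(\varphi)=\infty.\end{cases}
\]
\end{theorem}

Taking $\varphi(t)=c\sqrt{\log\log t}$ for large $t$, we get a law of the iterated logarithm in every case.

\begin{corollary}
Assume \eqref{eq:power}. Almost surely,
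\begin{align*}
\limsup_{n\to\infty}\frac{X_n-m_n}{\sigma_n\sqrt{2\log\log\log n}}&=1&&\text{in case {\rm(i)}},\\
\limsup_{n\to\infty}\frac{\Delta\log X_n-\log n}{\sqrt{8\log n\,\log\log\log n}}&=1&&\text{in case {\rm(ii)}},\\
\limsup_{n\to\infty}\frac{X_n}{\sqrt{n\log\log n}}&=1&&\text{in case {\rm(iii)}},\\
\limsup_{n\to\infty}\frac{X_n}{\sqrt{2n\log\log n}}&=1&&\text{in cases {\rm(iv)} and {\rm(v)}}.
\end{align*}
\end{corollary}

Theorem \ref{thm:main} is a consequence of two results for general initial weights. The first one requires neither monotonicity nor regular variation of $w$.

\begin{theorem}\label{thm:loc}
Assume that for some $\delta\in(0,1/2)$,
\begin{equation}\label{eq:P}
\sum_xw(x)e^{-(1-\delta)\mu(x)}<\infty\quad\text{and}\quad\frac1{w(x)}=O\bigl(v(x)^{1/2-\delta}\bigr).
\end{equation}
Then the LERRW can be coupled with a standard Brownian motion $B$ so that
\begin{equation}\label{eq:SIP}
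\mu(X_n^*)=\log n+B(V_n)+O\bigl(V_n^{1/2-\delta/3}\bigr)\quad\text{a.s.}
\end{equation}
For $\varphi\in\U$, each of the events
\begin{gather*}
\bigl\{\mu(X_n)\ge\log n+\sqrt{V_n}\,\varphi(\log n)\text{ i.o.}\bigr\},\\
\bigl\{\mu(X_n^*)\le\log n-\sqrt{V_n}\,\varphi(\log n)\text{ i.o.}\bigr\}
\end{gather*}
has probability $0$ if $I_1(\varphi)<\infty$, and probability $1$ otherwise.
\end{theorem}

\begin{theorem}\label{thm:diff}
Assume that for some $d>0$,
\begin{equation}\label{eq:D}
\inf_{x\ge1}\frac{w(x)}x>0,\qquad
x\,\frac{w(x)-w(x-1)-\Delta}{w(x)}=d-1+O\Bigl(\frac1{\log\log x}\Bigr).
\end{equation}
Alternatively, assume that $w(x)=x$ for $x\ge1$ and $\Delta=2$, so that \eqref{eq:D} holds with $d=0$. Then for $\varphi\in\U$, the probability $P(X_n\ge\sqrt n\,\varphi(n)\text{ i.o.})$ is $0$ if $I_d(\varphi)<\infty$, and $1$ otherwise.
\end{theorem}

\begin{remark}\label{rem:log}
Let $w(x)=x^\alpha(\log x)^\beta$ for $x\ge2$, and $w(0)=w(1)=1$. For every $\alpha,\beta\in\mathbb{R}$ and $\Delta>0$, one of the two theorems applies.

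We have $\mu(x)\asymp\sum_{i<x}1/w(i)$ by \eqref{eq:Psi} below, and $\mu(x)=\Delta\log x+O(1)$ if $(\alpha,\beta)=(1,0)$. So the first condition in \eqref{eq:P} holds for small $\delta$ if $\alpha<1$, if $\alpha=1$ and $\beta<0$, and if $(\alpha,\beta)=(1,0)$ and $\Delta>2$. The second condition is automatic when $\inf w>0$. For $\alpha\le0$ it holds for small $\delta$ because $w(x)^{-2}=O(v(x)/x)$ and $v$ grows at most polynomially.

Theorem \ref{thm:diff} covers the remaining cases, with $d=2-\Delta$ if $(\alpha,\beta)=(1,0)$, and $d=1+\alpha$ otherwise.
\end{remark}

\subsection{Effect of linear reinforcement}
For $d>0$, the integral $I_d$ is the classical test for the Bessel process of dimension $d$ (see \cite{DE,IM} for integer $d$). The unreinforced walk with the weights \eqref{eq:power}, $\alpha>-1$, is a discrete version of this process with $d=1+\alpha$; see \cite{CFR} for the transient case. Thus reinforcement leaves the test unchanged when $\alpha>1$, and lowers the dimension by $\Delta$ when $\alpha=1$ and $\Delta<2$.

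At $\alpha=1$, $\Delta=2$, the random environment described in Section \ref{sec:prelim} lets the walk reach $x$ in a time of order $x^2$ only with probability of order $(\log x)^{-1/2}$. This is the source of the factor $Q_0$ and of the constant $1/\sqrt2$.

\subsection{Related works}
Hu, Song, and Wang \cite{HSW} extend Theorem \ref{thm:takei} to the recurrent weights of Remark \ref{rem:log}. They find the leading term for $\alpha<1$. For $\alpha=1$ they place the upper envelope between the curves $\exp\{(\log n)^{(1\pm\eps)/(1-\beta)}\}$ if $\beta<0$, and between the curves $n^{(1\pm\eps)/2}$ if $0<\beta\le1$. First-order laws for related continuous-time models are due to Davis and Volkov \cite{DV} and to Lupu, Sabot, and Tarr\`es \cite{LST}. Andriopoulos and Archer \cite{AA} study the scaling limit of the LERRW on critical trees, and for $\alpha=1$ determine its envelope up to factors $\exp\{(\log t)^{1/2+\eps}\}$.

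As in \cite{Takei}, we start from Pemantle's representation \cite{Pemantle}, and for Theorem \ref{thm:loc} we compare hitting times with their quenched means. Deriving integral tests from a Brownian approximation of the potential is familiar from Sinai's walk, see Hu and Shi \cite{HS}. The proof of Theorem \ref{thm:diff} uses blocks as in Erd\H{o}s \cite{Erdos}, and exponential martingales in the spirit of Robbins and Siegmund \cite{RS}. Its main new ingredient is Proposition \ref{prop:G}, which gives the annealed Laplace transform of the hitting times up to constant factors.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants which may change from line to line, and $\asymp$ means that the ratio lies between two such constants. In almost sure statements the constants may be random. We put $\lambda(t)=\sqrt{\log\log(t\vee e^e)}$.

We use three elementary observations.
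\begin{itemize}
\item[(a)] Replacing $\varphi(t)$ by $\varphi(t^s)$, $s>0$, does not affect the finiteness of $I_d(\varphi)$.
\item[(b)] $I_d(s\lambda)<\infty$ for $s\ge3/2$. Conversely, if $I_d(\varphi)<\infty$, then $\varphi>\lambda/2$ eventually. Indeed, $\varphi\to\infty$, so the function $\varphi^de^{-\varphi^2/2}$ is eventually non-increasing, and hence is $O((\log t)^{-1/2})$.
\item[(c)] If $g_n$ increases to infinity, then $X_n\ge g_n$ i.o.\ if and only if $X_n^*\ge g_n$ i.o.
\end{itemize}

\subsection{Reduction of LERRW to RWRE}
Let $p_0=1$. Under $\PP$, let $p_1,p_2,\ldots$ be independent, with $p_i$ distributed as $\mathrm{Beta}(a_i,a_i')$, where $a_i'=a_{i-1}+\frac12$. Put $q_i=1-p_i$. Given $\omega=\{p_i\}$, let $\bP_0$ be the law of the Markov chain started at $0$ which steps from $i$ to $i+1$ with probability $p_i$, and to $i-1$ with probability $q_i$.

\begin{lemma}[\cite{Pemantle}, Section 3; see also \cite{Takei}, Lemma 3.1]
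The law of the LERRW is $P(\cdot)=\E[\bP_0(\cdot)]$.
\end{lemma}

We denote this chain by $\{X_n\}$ as well. Let $\G_x=\sigma(p_i:i<x)$ and
\[
\rho_i=\frac{q_i}{p_i},\qquad\gamma_x=\prod_{i=1}^x\rho_i,\qquad
\xi_i=\log\rho_i-\{\Psi(a_i')-\Psi(a_i)\}.
\]
For $-a_i'<s<a_i$ we have
\begin{equation}\label{eq:mellin}
\E[\rho_i^s]=\frac{\Gamma(a_i'+s)\Gamma(a_i-s)}{\Gamma(a_i')\Gamma(a_i)}.
\end{equation}
Hence $\E[\xi_i]=0$, as in \cite{Takeshima}, and
\begin{equation}\label{eq:xi}
\E[\xi_i^2]=\Psi'(a_i')+\Psi'(a_i),\qquad
\E[\xi_i^4]=\Psi'''(a_i')+\Psi'''(a_i)+3\E[\xi_i^2]^2.
\end{equation}
We recall the standard bounds, valid for all $a>0$,
\begin{equation}\label{eq:Psi}
\begin{gathered}
\frac1{2a}\le\Psi(a+\tfrac12)-\Psi(a)\le\frac1a,\qquad 0\le\log a-\Psi(a)\le\frac1a,\\
\frac1a\vee\frac1{a^2}\le\Psi'(a)\le\frac1a+\frac1{a^2},\qquad 0<\Psi'''(a)\le\frac6{a^2}\Psi'(a).
\end{gathered}
\end{equation}

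\subsection{RW in a fixed environment}
Let $\tau_x$ be the hitting time of $x$. Its mean is given by the usual formula (see \cite[Lemma 4.1]{Takei})
\begin{equation}\label{eq:T}
T(x):=\bE_0[\tau_x]=\sum_{i=0}^{x-1}\gamma_i\sum_{j=0}^i\frac1{p_j\gamma_j}\asymp\sum_{0\le j\le i<x}\frac{\gamma_i}{\gamma_j},
\end{equation}
where we used $1/(p_j\gamma_j)=1/\gamma_{j-1}+1/\gamma_j$ for $j\ge1$.

For $y\in\Zp$, let $\bP_y$ be the law of the chain \emph{started and reflected at $y$}, that is, with $p_y$ replaced by $1$. This law depends only on $\{p_i:i>y\}$. Put $P_y(\cdot)=\E[\bP_y(\cdot)]$.

For $k>0$, define $f=f_{k,y}$ on $\{y,y+1,\ldots\}$ by $f(y)=1$, $f(y+1)=\cosh k$, and
\begin{equation}\label{eq:eigen}
p_xf(x+1)+q_xf(x-1)=(\cosh k)f(x)\qquad(x>y).
\end{equation}
Summing this equation, and reading $p_y$ as $1$, we get
\begin{equation}\label{eq:flux}
\frac{f(x+1)-f(x)}{\gamma_x}=(\cosh k-1)\sum_{j=y}^x\frac{f(j)}{p_j\gamma_j}\qquad(x\ge y).
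\end{equation}
So both $f$ and the left-hand side of \eqref{eq:flux} increase with $x$. Under $\bP_y$, the process $N_n=f(X_n)(\cosh k)^{-n}$ is a positive martingale with $N_0=1$. By optional stopping,
\begin{equation}\label{eq:laplace}
\bE_y[(\cosh k)^{-\tau_x}]=1/f(x).
\end{equation}
The quantity that we shall estimate is
\[
G_{k,y}(x)=e^{k(x-y)}/f_{k,y}(x).
\]
The next lemma is a form of the Szeg\H{o} recursion (see \cite{Simon}).

\begin{lemma}\label{lem:rec}
Let $0<k\le1$ and $b_x=p_x-q_x$. Define $r_x\in(-1,1)$ and $M_x>0$ for $x>y$ by $r_{y+1}=e^{-2k}$, $M_{y+1}=1$, and
\begin{equation}\label{eq:rec}
r_{x+1}=e^{-2k}\frac{r_x+b_x}{1+r_xb_x},\qquad
\frac{M_x}{M_{x+1}}=\frac{1+r_xb_x}{1+b_x}=\frac{1+r_x}2+\frac{1-r_x}2\rho_x.
\end{equation}
Then $r_x$ and $M_x$ are $\G_x$-measurable, and with absolute constants,
\begin{equation}\label{eq:MG}
M_x\le G_{k,y}(x),\qquad\frac{e^{k(x-y)}}{M_x}\asymp f(x)+\frac{f(x)-f(x-1)}k.
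\end{equation}
\end{lemma}

\begin{proof}
We claim that for $x>y$,
\[
f(x)=e^{k(x-y)}\frac{1+r_x}{2M_x},\qquad f(x-1)=e^{k(x-y)}\frac{e^{-k}+e^kr_x}{2M_x}.
\]
This is true for $x=y+1$. Suppose that it is true at $x$, and write $r=r_x$, $b=b_x$. The second formula at $x+1$ follows from $(1+rb)+(r+b)=(1+r)(1+b)$. The first follows from \eqref{eq:eigen} and the identity
\[
e^k(1+rb)+e^{-k}(r+b)+(1-b)(e^{-k}+e^kr)=2(1+r)\cosh k.
\]
The claim gives $G_{k,y}(x)=2M_x/(1+r_x)$ and
\[
(e^k-1)f(x)+f(x)-f(x-1)=e^{k(x-y)}(\sinh k)/M_x,
\]
which imply \eqref{eq:MG}.
\end{proof}

\subsection{Facts on Brownian motion}
Let $B$ be a standard Brownian motion. Gaussian tail bounds and the Borel--Cantelli lemma show that a.s.
\begin{equation}\label{eq:mod}
|B(t)-B(s)|\le C\sqrt{(1+t-s)\log(2+t)}\qquad\text{for all }0\le s\le t.
\end{equation}
We quote three classical results.

\emph{Kolmogorov's test} (see \cite{Erdos,IM}). For $\varphi\in\U$, the set $\{t:B(t)\ge\sqrt t\varphi(t)\}$ is a.s.\ bounded if $I_1(\varphi)<\infty$, and a.s.\ unbounded otherwise.

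\emph{Sakhanenko's inequality} (\cite{Sakhanenko}; see also \cite{Shao}). Let $\zeta_1,\ldots,\zeta_n$ be independent and centered, with finite fourth moments, and let $t_j=\sum_{i\le j}E[\zeta_i^2]$. They can be coupled with $B$ so that, with a universal constant $C$,
\begin{equation}\label{eq:sakh}
E\Bigl[\max_{j\le n}|\zeta_1+\cdots+\zeta_j-B(t_j)|^4\Bigr]\le C\sum_{i=1}^nE[\zeta_i^4].
\end{equation}

\emph{Bougerol's identity} (\cite{Bougerol}). For fixed $t>0$, $\sinh B(t)$ has the law of the product of $(\int_0^te^{2B(s)}ds)^{1/2}$ and an independent standard normal variable. Comparing the densities at $0$ and rescaling, we obtain
\begin{equation}\label{eq:boug}
E\Bigl[\Bigl(\int_0^te^{B(s)}ds\Bigr)^{-1/2}\Bigr]=t^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:corridor}
There is a constant $K_0$ such that for $t\ge1$,
\[
P\bigl(-K_0-s/16\le B(s)\le K_0-s^{1/3}\text{ for all }s\le t\bigr)\ge\frac1{8\sqrt t}.
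\]
\end{lemma}

\begin{proof}
Let $R$ be a three-dimensional Bessel process started at $1$. Almost surely $s^{1/3}\le R(s)\le s/16$ for all large $s$ (see \cite{DE}). So for large $K_0$, the path $1-R$ satisfies the required inequalities for all $s\ge0$ with probability at least $3/4$. Since $E[R(t)^2]=1+3t$, we also have $P(R(t)\le4\sqrt t)\ge3/4$. Finally, the law of $1-B$ on $[0,t]$, restricted to positive paths, has density $1/R(t)$ with respect to the law of $R$.
\end{proof}

\section{Almost sure bounds}

The two lemmata of this section are used for Theorem \ref{thm:loc}.

\begin{lemma}\label{lem:tau}
In every environment, $\log\tau_x=\log T(x)+O(\log\log T(x))$, $\bP_0$-a.s.
\end{lemma}

\begin{proof}
Given $t>0$, choose $k$ with $\cosh k=1+1/t$. By \eqref{eq:flux} and \eqref{eq:T}, $f_{k,0}(x)\ge T(x)/t$. So \eqref{eq:laplace} and Markov's inequality give
\[
\bP_0(\tau_x\le t)\le et/T(x),\qquad\bP_0(\tau_x\ge t)\le T(x)/t.
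\]
Consider those $j\ge1$ for which the finite set $\{x:e^j\le T(x)<e^{j+1}\}$ is not empty. Apply the first bound to its smallest element with $t=e^j/j^2$, and the second to its largest element with $t=j^2e^{j+1}$. Since $\tau_x$ increases with $x$, the Borel--Cantelli lemma gives the result.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\{t_n\}$ be an increasing deterministic sequence such that $t_{n+1}-t_n=O(\sqrt{t_n})$ and $\sqrt{t_n}\le\log n\le t_n^2$ for large $n$. Suppose that for some $\eps>0$,
\[
U_n=B(t_n)/\sqrt{t_n}+O(t_n^{-\eps})\quad\text{a.s.}
\]
Then for $\varphi\in\U$, $P(U_n\ge\varphi(\log n)\text{ i.o.})$ is $0$ if $I_1(\varphi)<\infty$, and $1$ otherwise.
\end{lemma}

\begin{proof}
By (a), it is enough to treat $\varphi(t_n)$ in place of $\varphi(\log n)$. By \eqref{eq:mod}, after decreasing $\eps$, we have $B(t)/\sqrt t=U_n+O(t^{-\eps})$ uniformly in $t\in[t_n,t_{n+1}]$.

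If $I_1(\varphi)<\infty$, then by (b) we may assume $\varphi\le2\lambda$. The integral for $(\varphi-1/\varphi)\vee1$ is finite too. Since $t^{-\eps}=o(1/\varphi(t))$, Kolmogorov's test gives $U_n<\varphi(t_n)$ eventually.

If $I_1(\varphi)=\infty$, then $\varphi+1/\varphi\in\U$ also has an infinite integral. So $B(t)/\sqrt t\ge\varphi(t)+1/\varphi(t)$ for some arbitrarily large $t$. At these times $\varphi(t)\le2\lambda(t)$, by the law of the iterated logarithm. If $t_n\le t<t_{n+1}$, it follows that $U_n\ge\varphi(t)\ge\varphi(t_n)$.
\end{proof}

\section{Proof of main theorems}\label{sec:main}

We state two propositions on the environment and deduce the theorems from them. The propositions are proved in Sections \ref{sec:T} and \ref{sec:G}.

\subsection{The subdiffusive regime}

\begin{proposition}\label{prop:T}
Assume \eqref{eq:P}, and put $\eta(x)=v(x)^{1/2-\delta}$ and $\theta=1/2-\delta/3$.
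\begin{itemize}
\item[(i)] Both $\mu$ and $v$ are unbounded. For real $t\ge1$ and $0\le s\le t$, and for integers $x\ge1$,
\begin{gather*}
c\{\mu(t)-\mu(s)\}\le v(t)-v(s)\le C\eta(t)\{\mu(t)-\mu(s)\},\\
\mu(x+1)-\mu(x)\le C\eta(x),\qquad v(x+1)-v(x)\le C\eta(x)^2.
\end{gather*}
In particular $cv(t)^{1/2+\delta}\le\mu(t)\le Cv(t)$.
\item[(ii)] The environment can be coupled with a Brownian motion $W$ so that
\[
\log T(x)=\mu(x)+W(v(x))+O(v(x)^\theta)\quad\text{a.s.}
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
By Lemma \ref{lem:tau}, the expansion in Proposition \ref{prop:T} (ii) also holds for $\log\tau_x$. By part (i) and \eqref{eq:mod}, its right-hand side changes by $O(v(x)^\theta)$ when $x$ is replaced by $x+1$. For $x=X_n^*$ we have $\tau_x\le n<\tau_{x+1}$, and therefore
\begin{equation}\label{eq:inv}
\mu(m_n)=\log n=\mu(x)+W(v(x))+O(v(x)^\theta).
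\end{equation}
Put $\bar v=v(x)\vee V_n$. By (i), \eqref{eq:inv} and \eqref{eq:mod},
\[
|v(x)-V_n|\le C\bar v^{1/2-\delta}|\mu(x)-\mu(m_n)|\le C\bar v^{1-\delta}\sqrt{\log\bar v}.
\]
Thus $v(x)\sim V_n$, and \eqref{eq:mod} gives $W(v(x))-W(V_n)=O(V_n^\theta)$. Now \eqref{eq:inv} yields \eqref{eq:SIP} with $B=-W$.

By (i), $t_n=V_n$ satisfies the assumptions of Lemma \ref{lem:transfer}. We apply the lemma to $U_n=\pm\{\mu(X_n^*)-\log n\}/\sqrt{V_n}$, and use (c) for the first event.
\end{proof}

\subsection{The diffusive regime}
In this subsection and in Section \ref{sec:G} we work under the assumptions of Theorem \ref{thm:diff}, and write $Q=Q_d$.

To obtain a zero--one law, we allow finitely many sites to be \emph{frozen}. This means that $\PP$ may be replaced by its conditional law given arbitrary values of $p_1,\ldots,p_{n_0}\in(0,1)$, for an arbitrary $n_0\ge0$. The definition of $\xi_i$ is not changed. \emph{The constants below do not depend on $n_0$ or on the frozen values. Only the thresholds implicit in the word ``large'' may depend on them.}

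\begin{proposition}\label{prop:G}
Let $x$ be large, $y\in\Zp$, $0<k\le1$ and $\ell=\lceil1/k\rceil$. If $y+2\ell\le x$ and $kx\le9\log\log x$, then
\begin{align}
\E\Bigl[\max_{x\le z\le2x}G_{k,y}(z)\Bigr]&\le C\,Q\Bigl(\frac\ell{y+1}\Bigr)\Bigl(\frac x{y+\ell}\Bigr)^{(d-1)/2},\label{eq:Gup}\\
\E\Bigl[\min_{x\le z\le2x}G_{k,0}(z)\Bigr]&\ge c\,Q(\ell)\Bigl(\frac x\ell\Bigr)^{(d-1)/2}.\label{eq:Glow}
\end{align}
\end{proposition}

For a constant $L\ge1$, put $x^+=\lfloor x(1+L/\lambda(x))\rfloor$ and
\[
A(x,h)=\{\tau_z\le z^2/h^2\text{ for some }z\in[x,x^+]\}.
\]

\begin{lemma}\label{lem:block}
One can choose $L$ so that for all large $x$ and all $h\in[\lambda(x)/2,3\lambda(x)]$,
\begin{align}
P_y(A(x,h))&\le C\exp\{-h^2(1-y/x)^2/4\}&&(0\le y\le x),\label{eq:near}\\
P_y(A(x,h))&\le C\,Q\Bigl(\frac x{y+1}\Bigr)h^{d-1}e^{-h^2/2}&&(0\le y\le x/\log x),\label{eq:far}\\
P_0(A(x,h))&\ge c\,Q(x)\,h^{d-1}e^{-h^2/2}.\label{eq:low}
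\end{align}
\end{lemma}

\begin{proof}
\emph{Upper bounds.} Here $L$ is arbitrary, and $C$ may depend on it. Let $u=h(1-y/x)$. We may assume $u\ge2$. Take $k=uh/x$. Then $k(x-y)=u^2\ge4$ and $kx\le h^2$, so Proposition \ref{prop:G} applies.

Suppose that $z=(1+\eps)x\in[x,x^+]$ and $\tau_z\le z^2/h^2$. Since $\cosh k\le e^{k^2/2}$ and $u\eps\le3L$,
\begin{align*}
\log\{N_{\tau_z}G_{k,y}(z)\}&\ge k(z-y)-\frac{k^2z^2}{2h^2}\\
&=\frac{u^2}2+u\eps(h-u)-\frac{u^2\eps^2}2\ge\frac{u^2-9L^2}2.
\end{align*}
The maximal inequality for the martingale $N$ gives
\[
\bP_y(A(x,h))\le Ce^{-u^2/2}\max_{x\le z\le2x}G_{k,y}(z).
\]
We take the expectation and use \eqref{eq:Gup}. If $y\ge x/2$, then $x/(y+\ell)\le2$. Otherwise $h\le2u$, and $x/(y+\ell)\le uh\le2u^2$. In both cases $1\le x/(y+\ell)\le2u^2$, and \eqref{eq:near} follows. If $y\le x/\log x$, then $u^2=h^2+o(1)$, $x/(y+\ell)\sim h^2$, and $\ell/(y+1)\ge\{x/(y+1)\}^{1/2}$. This gives \eqref{eq:far}.

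\emph{Lower bound.} We take $y=0$ and omit it from the notation. Let $\bar x=(x+x^+)/2$, $k=h^2/\bar x$, and $\underline G=\min_{x\le z\le2x}G_k(z)$. Let $\widetilde\bP$ be the law of the Markov chain which has density $N_n$ with respect to $\bP_0$ on paths of length $n$. Put
\[
D_x=\{\tau_x\le x^2/h^2\},\qquad D_{x^+}=\{\tau_{x^+}>(x^+)^2/h^2\}.
\]
If neither event occurs, then there is a first $z\in(x,x^+]$ with $\tau_z\le z^2/h^2$, and it satisfies $\tau_z>\tau_{z-1}>(z-1)^2/h^2$. As $\log\cosh k=k^2/2+O(k^4)$,
\[
\log\{N_{\tau_z}G_k(z)\}\le kz-\frac{k^2z^2}{2h^2}+o(1)\le\frac{h^2}2+o(1).
\]
The same bound holds on all of $A(x,h)\setminus D_x$. Changing the measure at the stopping time $\tau_z$ on this event, we obtain
\begin{equation}\label{eq:tilt}
\bP_0(A(x,h))\ge\tfrac12e^{-h^2/2}\,\underline G\,\bigl\{1-\widetilde\bP(D_x)-\widetilde\bP(D_{x^+})\bigr\}.
\end{equation}

Now let $z\in\{x,x^+\}$ and $\kappa=h^2/z$. We have $\kappa>k$ for $z=x$, and $\kappa<k$ for $z=x^+$. In both cases $(\cosh k/\cosh\kappa)^{\tau_z-z^2/h^2}\ge1$ on $D_z$. By \eqref{eq:laplace}, the mean of $(\cosh k/\cosh\kappa)^{\tau_z}$ under $\widetilde\bP$ is $f_k(z)/f_\kappa(z)$. Hence
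\[
\widetilde\bP(D_z)\le\frac{f_k(z)}{f_\kappa(z)}\Bigl(\frac{\cosh\kappa}{\cosh k}\Bigr)^{z^2/h^2}
=\frac{G_\kappa(z)}{G_k(z)}\exp\Bigl\{-\frac{h^2}2\Bigl(\frac z{\bar x}-1\Bigr)^2+o(1)\Bigr\}.
\]
Since $h|z/\bar x-1|\ge L/4-o(1)$, we get $\underline G\,\widetilde\bP(D_z)\le2e^{-L^2/32}G_\kappa(z)$. We insert this in \eqref{eq:tilt} and take the expectation. Proposition \ref{prop:G} gives, for large $x$,
\[
P_0(A(x,h))\ge\bigl(c-Ce^{-L^2/32}\bigr)Q(x)h^{d-1}e^{-h^2/2},
\]
where $c$ and $C$ do not depend on $L$. It remains to choose $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
If $X_n=z\ge\sqrt n\varphi(n)$, then $z\le n$, and so $\tau_z\le z^2/\varphi(z)^2$. Conversely, if $\tau_z\le z^2/\varphi(z^2)^2$, then $X_n\ge\sqrt n\varphi(n)$ at $n=\tau_z$. By (a), it is therefore enough to prove the test for the event
\[
\mathcal A=\{\tau_z\le z^2/\varphi(z)^2\text{ for infinitely many }z\}.
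\]
Put $F=\varphi^de^{-\varphi^2/2}$. Take a large $x_1$, and let $x_{j+1}=x_j^+$ and $\lambda_j=\lambda(x_j)$. Note that $\log(x_{j+1}/x_j)\asymp1/\lambda_j$.

Suppose that $I_d(\varphi)<\infty$. By (b), we may assume that $\lambda/2\le\varphi\le2\lambda$ eventually. Then $F$ is eventually non-increasing, and \eqref{eq:far} gives
\[
P\bigl(A(x_j,\varphi(x_j))\bigr)\le C\frac{Q(x_j)F(x_j)}{\lambda_j}\le C\int_{x_{j-1}}^{x_j}Q(t)F(t)\frac{dt}t.
\]
This is summable in $j$, so $P(\mathcal A)=0$.

Suppose now that $I_d(\varphi)=\infty$. By (b), the integral for $\varphi\vee(\lambda/2)$ is infinite as well. So we may assume $\varphi\ge\lambda/2$, and again $F$ is eventually non-increasing. Let
\[
J=\{j:\varphi(x_{j+1})\le2\lambda_j\},\qquad H_n=\int_1^{x_{n+1}}Q(t)F(t)\frac{dt}t,
\]
and for $j\in J$ let $h_j=\varphi(x_{j+1})+1/\lambda_j$ and $A_j=A(x_j,h_j)$. Then $h_j^{d-1}e^{-h_j^2/2}\asymp F(x_{j+1})/\lambda_j$, and \eqref{eq:low} gives
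\[
P(A_j)\ge c\int_{x_{j+1}}^{x_{j+2}}Q(t)F(t)\frac{dt}t\qquad(j\in J).
\]
For $j\notin J$ we have $\varphi\ge3\lambda/2$ on $[x_{j+1},x_{j+2}]$, so these intervals contribute a finite amount to $I_d(\varphi)$. As $H_n\to\infty$, we conclude that for large $n$,
\begin{equation}\label{eq:first}
\Sigma_n:=\sum_{j\in J,\,j\le n}P(A_j)\ge cH_n.
\end{equation}

Let $i<j$ be in $J$, and put $y=x_{i+1}$. The event $A_i$ is decided by time $\tau_y$. If we erase from the subsequent path all excursions to the left of $y$, we obtain a chain with law $\bP_y$, and hitting times do not increase. Hence $\bP_0(A_i\cap A_j)\le\bP_0(A_i)\bP_y(A_j)$. The two factors depend on disjoint sets of sites, so
\[
P(A_i\cap A_j)\le P(A_i)P_y(A_j).
\]
We fix $i$, and sum $P_y(A_j)$ over $j\in J\cap(i,n]$ in three ranges.
\begin{itemize}
\item If $x_j\le2y$, then $h_j(1-y/x_j)\ge c(j-i-1)$. By \eqref{eq:near}, these terms add up to at most $C$.
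\item There are at most $C\lambda(y)^3$ indices with $2y<x_j<y\log x_j$. By \eqref{eq:near}, each contributes at most $Ce^{-\lambda(y)^2/64}$. Their total is at most $C$.
\item If $x_j\ge y\log x_j$, then \eqref{eq:far} and the monotonicity of $F$ give
\[
P_y(A_j)\le C\frac{Q(x_j/y)F(x_{j+1})}{\lambda_j}\le C\int_{x_j}^{x_{j+1}}Q(t/y)F(t/y)\frac{dt}t.
\]
These terms add up to at most $CH_n$.
\end{itemize}
Thus the sum of $P(A_i\cap A_j)$ over $i,j\in J\cap[1,n]$ is at most $C\Sigma_n(1+H_n)$. By the Kochen--Stone lemma \cite{KS} and \eqref{eq:first},
\[
P(A_j\text{ i.o.})\ge\limsup_{n\to\infty}\frac{\Sigma_n^2}{C\Sigma_n(1+H_n)}\ge c.
\]

On $A_j$, some $z\in[x_j,x_{j+1}]$ satisfies
\[
\frac{z^2}{\varphi(z)^2}-\tau_z\ge\frac{z^2}{(h_j-1/\lambda_j)^2}-\frac{z^2}{h_j^2}\ge c\frac{x_j^2}{\lambda_j^4}.
\]
So the event $\mathcal A'=\{\liminf_z(\tau_z-z^2/\varphi(z)^2)=-\infty\}\subset\mathcal A$ has probability at least $c$, whichever sites are frozen. For the original law this says that $\E[\bP_0(\mathcal A')\mid\G_n]\ge c$ for every $n$. By martingale convergence, $\bP_0(\mathcal A')\ge c$ for $\PP$-a.e.\ $\omega$. Under $\bP_0$, however, $\mathcal A'$ is a tail event of the independent variables $\tau_{z+1}-\tau_z$. Hence $\bP_0(\mathcal A')=1$ for $\PP$-a.e.\ $\omega$, and $P(\mathcal A)=1$.
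\end{proof}

\subsection{Power weights}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:log}, cases (iii)--(v) are contained in Theorem \ref{thm:diff}, and \eqref{eq:SIP} holds in cases (i) and (ii).

In case (ii), \eqref{eq:Psi} gives $\mu(x)=\Delta\log x+O(1)$ and $v(x)=4\Delta\log x+O(1)$. Hence $V_n=4\log n+O(1)$. We apply Lemma \ref{lem:transfer} with $t_n=V_n$ and $U_n=(\Delta\log X_n^*-\log n)/(2\sqrt{\log n})$, and then (c).

In case (i), the slope $\mu'(x)$ and the function $v(x)$ are given, up to factors $1+O(x^{-\eps})$ with some $\eps>0$, by
\[
(\mu'(x),v(x))=\begin{cases}
\bigl(2\Delta x^{-\alpha},\ 4\Delta^2x^{1-2\alpha}/(1-2\alpha)\bigr)&(\alpha<0),\\
\bigl(\mu(1),\ v(1)x\bigr)&(\alpha=0),\\
\bigl(\Delta x^{-\alpha},\ 4\Delta x^{1-\alpha}/(1-\alpha)\bigr)&(0<\alpha<1).
\end{cases}
\]
Below, $\eps>0$ may decrease from line to line. Since $\mu(m_n)\ge cV_n^{1/2+\delta}$, \eqref{eq:SIP} gives $\mu(X_n^*)/\mu(m_n)=1+O(V_n^{-\eps})$, and so $X_n^*/m_n=1+O(V_n^{-\eps})$. Between $m_n$ and $X_n^*$, the slope of $\mu$ is therefore $(1+O(V_n^{-\eps}))\sqrt{V_n}/\sigma_n$. Using \eqref{eq:SIP} again, we get
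\[
\frac{X_n^*-m_n}{\sigma_n}=\frac{B(V_n)}{\sqrt{V_n}}+O(V_n^{-\eps})\quad\text{a.s.}
\]
Lemma \ref{lem:transfer} and (c) finish the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:T}}\label{sec:T}

Let $\nu_i=\mu(i+1)-\mu(i)$, so that $\nu_i\asymp1/a_i$. If $\mu$ were bounded, then $w(x)\to\infty$, and the series in \eqref{eq:P} would diverge. The second condition in \eqref{eq:P} gives $1+1/a_i\le C\eta(t)$ for $t\ge1$ and $0\le i\le t$. For such $i$, \eqref{eq:Psi} yields
\[
\nu_i\le C\eta(t),\qquad c\nu_i\le v(i+1)-v(i)\le C\eta(t)\nu_i.
\]
This proves (i).

For (ii), put $S_x=\xi_1+\cdots+\xi_x$. By \eqref{eq:xi} and \eqref{eq:Psi},
\begin{gather*}
\E[S_x^2]=v(x)+\Psi'(a_x)-\Psi'(a_0)=v(x)+O(\eta(x)^2),\\
\sum_{i\le x}\E[\xi_i^4]\le C\eta(x)^2\E[S_x^2]\le Cv(x)^{2-2\delta}.
\end{gather*}
Apply \eqref{eq:sakh} independently on each block $\{i\ge1:2^j\le v(i)<2^{j+1}\}$, and concatenate the Brownian pieces to a Brownian motion $W$. The maximal error within the $j$-th block exceeds $2^{j\theta}$ with probability at most $C2^{-2j\delta/3}$. By the Borel--Cantelli lemma and \eqref{eq:mod},
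\begin{equation}\label{eq:SW}
S_x=W(v(x))+O(v(x)^\theta)\quad\text{a.s.}
\end{equation}
In particular $S_x=o(\mu(x))$, by (i). From the definition of $\xi_i$,
\begin{equation}\label{eq:gamma}
\log\gamma_i=\mu(i)+\Psi(a_0)-\Psi(a_i)+S_i.
\end{equation}
Since $\Psi(a_i)\le\log a_i$, we get $1/\gamma_i\le Cw(i)e^{-(1-\delta)\mu(i)}$, which is summable. So \eqref{eq:T} gives
\[
\log T(x)=\log\sum_{i<x}\gamma_i+O(1)\quad\text{a.s.}
\]

Fix a large $x$, and put $u_i=\mu(x)-\mu(i)$ for $i<x$. By \eqref{eq:mod} and (i),
\[
|W(v(x))-W(v(i))|\le C\sqrt{(1+\eta(x)u_i)\log v(x)}\le\frac{u_i}2+C\eta(x)\log v(x).
\]
Also $-\Psi(a_i)=\log\nu_i+O(\eta(x))$, by \eqref{eq:Psi}. Together with \eqref{eq:SW} and \eqref{eq:gamma}, this shows that for all $i<x$,
\[
e^{-Cv(x)^\theta}\nu_ie^{-3u_i/2}\le\gamma_i\,e^{-\mu(x)-W(v(x))}\le e^{Cv(x)^\theta}\nu_ie^{-u_i/2}.
\]
Comparing sums with integrals, we have
\[
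\sum_{i<x}\nu_ie^{-u_i/2}\le2,\qquad
\sum_{i<x}\nu_ie^{-3u_i/2}\ge e^{-C\eta(x)}\int_0^{\mu(x)}e^{-3s/2}ds.
\]
Summing over $i<x$ now proves (ii). \qed

\section{Proof of Proposition \ref{prop:G}}\label{sec:G}

The two factors in Proposition \ref{prop:G} come from different parts of the environment. The sites beyond $y+\ell$ give the power of $x/(y+\ell)$, and the sites between $y$ and $y+\ell$ give the factor $Q$. Under the assumptions of the proposition, $\ell$ is large when $x$ is large. In particular we may assume that no site $i\ge\ell$ is frozen.

\subsection{The sites beyond $y+\ell$}
By \eqref{eq:D}, we have $a_i\ge ci$ and
\begin{equation}\label{eq:aa}
\frac{a_i-a_i'}{a_i}=\frac{d-1}i+O\Bigl(\frac1{i\log\log i}\Bigr).
\end{equation}
Consequently, for large $i$,
\begin{equation}\label{eq:moments}
\begin{gathered}
\E[b_i]=\frac{d-1}{2i}+O\Bigl(\frac1{i\log\log i}\Bigr),\qquad
\E\Bigl[\frac{b_i^2}{(1-|b_i|)^5}\Bigr]\le\frac Ci,\\
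\E[\rho_i^s]\le1+\frac Ci\qquad(s=\pm1,\pm4).
\end{gathered}
\end{equation}
The first estimate holds because $\E[b_i]=(a_i-a_i')/(a_i+a_i')$, and the last follows from \eqref{eq:mellin}. For the second, note that $1-|b_i|\ge2p_iq_i$. Weighting by $(p_iq_i)^{-5}$ changes the law of $p_i$ to $\mathrm{Beta}(a_i-5,a_i'-5)$, with a bounded normalizing constant, and under this law $b_i^2$ has mean $O(1/i)$.

\begin{lemma}\label{lem:mean}
Under the assumptions of Proposition \ref{prop:G}, put $m=y+\ell$. Then
\[
\E[M_z]\asymp\E[M_m]\,(z/m)^{(d-1)/2}\qquad(m\le z\le x).
\]
\end{lemma}

\begin{proof}
The expectations are finite, since $M_i\le e^{k(i-y)}$ by \eqref{eq:MG}. For $i\ge m$, let $\eps_i=\E[M_ir_i^2]/\E[M_i]\in[0,1]$. The variable $b_i$ is independent of $(M_i,r_i)$, and
\[
\frac{1+b}{1+rb}=1+b-rb-\frac{r(1-r)b^2}{1+rb}.
\]
So \eqref{eq:rec}, \eqref{eq:moments} and the Cauchy--Schwarz inequality give
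\begin{equation}\label{eq:ratio}
\frac{\E[M_{i+1}]}{\E[M_i]}=1+\E[b_i]+O\Bigl(\frac{\sqrt{\eps_i}}i\Bigr).
\end{equation}

Next, $M_{i+1}r_{i+1}^2=e^{-4k}M_i\,\chi(b_i)$, where $\chi(b)=(1+b)(r_i+b)^2/(1+r_ib)^3$. We have $\chi(0)=r_i^2$, $|\chi'(0)|\le C$, and $|\chi''(b)|\le C(1-|b|)^{-5}$. By Taylor's formula and \eqref{eq:moments}, $\E[\chi(b_i)\mid\G_i]\le r_i^2+C/i$. As the ratio in \eqref{eq:ratio} is $1+O(1/i)$, it follows that
\[
\eps_{i+1}\le e^{-4k}\eps_i+C/i.
\]
For $m\le j<i$ we have $i/j\le1+k(i-j)$, because $km\ge1$. Therefore
\[
\eps_i\le e^{-4k(i-m)}+C\sum_{j=m}^{i-1}\frac{e^{-4k(i-1-j)}}j\le e^{-4k(i-m)}+\frac C{ki},
\]
and
\[
\sum_{i\ge m}\frac{\sqrt{\eps_i}}i\le\frac C{km}+\frac C{\sqrt{km}}\le C.
\]
Since $x/m\le9\log\log x$, the sum $\sum_{i=m}^x1/(i\log\log i)$ is bounded as well. Multiplying \eqref{eq:ratio} over $m\le i<z$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:max}
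If $\ell$ is large and $x\ge y+2\ell$, then
\[
\E\Bigl[\max_{x\le z\le2x}G_{k,y}(z)\Bigr]\le C\,\E[M_{x-\ell}],\qquad
\E\Bigl[\min_{x\le z\le2x}G_{k,y}(z)\Bigr]\ge c\,\E[M_x].
\]
\end{lemma}

\begin{proof}
Let $t_i\in[0,1]$ be $\G_i$-measurable, and let $\vartheta_i=(1-t_i+t_i\rho_i)^{\pm1}$, with the same sign for all $i$. By convexity and \eqref{eq:moments}, both $\E[\vartheta_i^{-1}\mid\G_i]$ and $\E[\vartheta_i^4\mid\G_i]$ are at most $1+C/i$. By Jensen's inequality, the products $\prod_{i=u}^{z-1}(1+C/i)\vartheta_i$ form a submartingale in $z$. For large $u$, Doob's inequality gives
\begin{equation}\label{eq:doob}
\E\Bigl[\max_{u\le z\le4u}\prod_{i=u}^{z-1}\vartheta_i^4\Bigm|\G_u\Bigr]\le C.
\end{equation}
By \eqref{eq:rec} this applies to the products $(M_z/M_u)^{\pm1}$. With $t_i=1$ it applies to $(\gamma_{z-1}/\gamma_{u-1})^{\pm1}$.

Taking $u=x$ and using Jensen's inequality, we get
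\[
\E\Bigl[\min_{x\le z\le2x}M_z/M_x\Bigm|\G_x\Bigr]\ge c.
\]
Since $G_{k,y}(z)\ge M_z$, the second assertion follows.

For the first, take $u=x-\ell\ge x/2$ and $R=\max\{\gamma_i/\gamma_j:u-1\le i,j<4u\}$. By \eqref{eq:doob} and the Cauchy--Schwarz inequality, $\E[R^2\mid\G_u]\le C$. For $u\le z\le2x-\ell$, the monotonicity in \eqref{eq:flux} and then \eqref{eq:MG} give
\[
f(z+\ell)\ge f(z)+\frac\ell R\{f(z)-f(z-1)\}\ge\frac{c\,e^{k(z-y)}}{RM_z}.
\]
As $k\ell\le2$, this means that $G_{k,y}(z+\ell)\le CM_u\cdot R\,M_z/M_u$. We take the maximum over $z$, condition on $\G_u$, and use the Cauchy--Schwarz inequality and \eqref{eq:doob}.
\end{proof}

\subsection{The sites up to $y+\ell$}

\begin{lemma}\label{lem:env}
For all large $x$ and $0\le y\le x$,
\begin{gather}
\E\Bigl[1\wedge\Bigl(\frac1x\sum_{i=y}^x\frac{\gamma_x}{\gamma_i}\Bigr)^{-1}\Bigr]\le C\,Q\Bigl(\frac x{y+1}\Bigr),\label{eq:envup}\\
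\PP(T(x)\le Cx^2)\ge c\,Q(x).\label{eq:envlow}
\end{gather}
\end{lemma}

\begin{proof}
We read the environment backwards from $x$. For $0\le i\le x$, put
\[
Z_i=\xi_{i+1}+\cdots+\xi_x,\qquad s_i=\log\frac{x+1}{i+1}.
\]
By \eqref{eq:aa}, $\Psi(a_i')-\Psi(a_i)=(1-d+o(1))/i$. When $d=0$, we have $a_i=i/4$ and $a_i'=(i+1)/4$ for $i\ge2$, and this difference is $1/i+O(i^{-2})$. Hence
\begin{equation}\label{eq:gg}
\frac{\gamma_i}{\gamma_j}\le C\Bigl(\frac{i+1}{j+1}\Bigr)^{1-d/2}e^{Z_j-Z_i}\qquad(0\le j\le i\le x),
\end{equation}
and the two sides are comparable when $d=0$. By \eqref{eq:T},
\begin{equation}\label{eq:Tbound}
T(x)\le Cx^2\sum_{0\le j\le i<x}\frac{\exp\{-2s_i-\frac d2(s_j-s_i)+Z_j-Z_i\}}{(i+1)(j+1)}.
\end{equation}
Since $1/(i+1)\le2(s_i-s_{i+1})$, every non-increasing function $g\ge0$ satisfies
\begin{equation}\label{eq:riemann}
\sum_{i<x}\frac{g(s_i)}{i+1}\le2\int_0^\infty g(s)\,ds.
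\end{equation}

\emph{The case $d>0$.} Here \eqref{eq:envup} is trivial. Let $\eps=(d\wedge4)/6$. For $i\ge n_0$, the variable $Z_i$ is centered with variance at most $Cs_i$. Kolmogorov's maximal inequality on the sets $\{i:2^n-1\le s_i<2^{n+1}-1\}$ gives
\[
\PP\bigl(|Z_i|>K_1+\eps s_i/2\text{ for some }i\in[n_0,x]\bigr)
\le\sum_{n\ge0}\frac{C2^n}{\{K_1+\eps(2^n-1)/2\}^2},
\]
which is at most $1/2$ for a suitable constant $K_1$. For $i<n_0$, $|Z_i-Z_{n_0}|$ is a fixed number, and is less than $\eps s_i/2$ for large $x$. So with probability at least $1/2$, $|Z_i|\le K_1+\eps s_i$ for all $i$. On this event the exponent in \eqref{eq:Tbound} is at most
\[
-3\eps s_j+2K_1+2\eps s_j\le2K_1-\eps(s_i+s_j)/2.
\]
Now \eqref{eq:envlow} follows from \eqref{eq:riemann}.

\emph{The case $d=0$.} For $i>n_0$, \eqref{eq:xi} gives $\E[\xi_i^2]=8/i+O(i^{-2})$ and $\E[\xi_i^4]=O(i^{-2})$. Let $i_0\le x$ be large. For $i_0\le i\le x$, put $t_i=\E[Z_i^2]$, so that $t_i=8s_i+O(1)$ and $t_i\asymp s_i$. Apply \eqref{eq:sakh} to $\xi_x,\xi_{x-1},\ldots,\xi_{i_0+1}$. The oscillation of $B$ on $[t_i,t_{i-1}]$ exceeds $1$ with probability $O(i^{-2})$. Hence, outside an event of probability at most $C/i_0$,
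\begin{equation}\label{eq:couple}
\begin{gathered}
|Z_i-B(t_i)|\le1\qquad(i_0\le i\le x),\\
|B(s)-B(t_i)|\le1\qquad(i_0<i\le x,\ t_i\le s\le t_{i-1}).
\end{gathered}
\end{equation}

To prove \eqref{eq:envup}, take $i_0=y\vee\lceil\sqrt x\rceil$. On the event \eqref{eq:couple}, the two-sided form of \eqref{eq:gg} gives
\[
\frac1x\sum_{i=y}^x\frac{\gamma_x}{\gamma_i}\ge c\sum_{i=i_0+1}^x\frac{e^{Z_i}}{i+1}\ge c\int_0^{t_{i_0}}e^{B(s)}ds.
\]
Since $1\wedge u^{-1}\le u^{-1/2}$, \eqref{eq:boug} bounds the left-hand side of \eqref{eq:envup} by $1\wedge C(t_{i_0}^{-1/2}+x^{-1/2})$. As $t_{i_0}\ge c\log^+\{x/(y+1)\}$, this proves \eqref{eq:envup}.

To prove \eqref{eq:envlow}, take $i_0=\lceil\log x\rceil$, so that $C/i_0=o(Q(x))$. By Lemma \ref{lem:corridor} and \eqref{eq:couple}, there is a constant $K_2$ such that with probability at least $cQ(x)$,
\[
-K_2-s_i/2\le Z_i\le K_2-2s_i^{1/3}\qquad(i_0\le i\le x).
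\]
The event $\{\max_{i\le i_0}|Z_i-Z_{i_0}|\le\log i_0\}$ is independent of this one. Its probability tends to $1$, by Kolmogorov's maximal inequality. Moreover $s_i\sim\log x$ uniformly in $i\le i_0$. So for large $x$, with probability at least $cQ(x)$,
\[
-K_2-s_i\le Z_i\le K_2-s_i^{1/3}\qquad(0\le i\le x).
\]
On this event the exponent in \eqref{eq:Tbound} is at most $2K_2-s_i-s_j^{1/3}$, and \eqref{eq:envlow} follows from \eqref{eq:riemann}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:G}]
Let $m=y+\ell$. We have $f(m)\ge1$ and, by \eqref{eq:flux},
\[
f(m)-f(m-1)\ge\frac{k^2}2\sum_{i=y}^{m-1}\frac{\gamma_{m-1}}{\gamma_i}.
\]
Since $k(m-1)\ge1/2$, \eqref{eq:MG} gives
\[
M_m\le C\Bigl\{1\wedge\Bigl(\frac1{m-1}\sum_{i=y}^{m-1}\frac{\gamma_{m-1}}{\gamma_i}\Bigr)^{-1}\Bigr\}.
\]
By \eqref{eq:envup} with $m-1\ge\ell/2$ in place of $x$, we get $\E[M_m]\le CQ(\ell/(y+1))$. Now \eqref{eq:Gup} follows from Lemma \ref{lem:max}, and Lemma \ref{lem:mean} with $z=x-\ell\in[x/2,x]$.

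For \eqref{eq:Glow}, let $y=0$. We use in turn Lemma \ref{lem:max} with $x=2\ell$, then \eqref{eq:laplace} with Jensen's inequality, and then \eqref{eq:envlow}:
\[
\E[M_\ell]\ge c\,\E[G_{k,0}(2\ell)]\ge c\,\E\bigl[e^{-k^2T(2\ell)/2}\bigr]\ge c\,Q(\ell).
\]
Lemma \ref{lem:mean} with $z=x$ and the second assertion of Lemma \ref{lem:max} give \eqref{eq:Glow}.
\end{proof}

\end{document}
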